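\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DAb}{\mathcal{D}(\mathrm{Ab})}
\newcommand{\ul}{\underline}
\newcommand{\qgood}{\text{ $q$-good}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}

\title{Easy moving suffices for the Bloch-Levine-Rost-Schmid complex}
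\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann and Yakerson that the cycle complex $C^*(X,M,q)$ of a strictly homotopy invariant sheaf $M$ is equivalent to the homotopy coniveau tower $M^{(q)}(X)$. Supports are moved only by translations of the simplex; no transfers or general projections are needed, even over finite fields. As a result the theorem holds for every smooth scheme $X$ over a perfect field and every $M$. In particular Milnor-Witt motivic cohomology is the cohomology, and not just the hypercohomology, of a cycle complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Bloch's cycle complex \cite{Blo86} describes motivic cohomology by means of cycles on $X\times\Delta^\bullet$. Levine's homotopy coniveau tower \cite{Lev08} extends this description to other cohomology theories, at the price of replacing groups of cycles by spectra. For the cohomology of a strictly homotopy invariant sheaf, Bachmann and Yakerson showed that one can return to an explicit complex of cycles. This comparison theorem is the first main result of their study of $\Gm$-stabilization \cite[Theorems 1.4 and 4.7]{BY20}, and it is the subject of this note.

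\subsection*{Some recollections about the homotopy coniveau tower}
Let $k$ be a perfect field, $M$ a strictly homotopy invariant sheaf, $X$ a smooth $k$-scheme and $q\ge0$. A closed subset of $X\times\Delta^n$ is \emph{$q$-good} if its intersection with $X\times F$ has codimension $\ge q$ in $X\times F$, for every face $F$. The $q$-th level $M^{(q)}(X)$ of the tower is the geometric realization of
\[ [n]\longmapsto \colim_{Z\qgood}R\Gamma_Z(X\times\Delta^n,M). \]
Write $A^i_n$ for the $i$-th cohomology group of the $n$-th term. It vanishes for $i<q$, and $A^q_n$ is a group of codimension $q$ cycles with coefficients in the contraction $M_{-q}$.

\subsection*{The Bloch-Levine-Rost-Schmid complex}
The complex $C^*(X,M,q)$ of \cite{BY20} joins these groups of cycles to the tail of Morel's Rost-Schmid complex $C^*(X,M)$:
\[ \dots\to A^q_2\to A^q_1\to C^q(X,M)\to C^{q+1}(X,M)\to\cdots. \]

\begin{theorem}[See Theorem \ref{thm:comparison}]\label{thm:intro}
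Let $k$ be a perfect field. For every strictly homotopy invariant sheaf $M$, every $X\in\Sm_k$ and every $q\ge0$, there is a canonical equivalence of spectra
\[ C^*(X,M,q)\simeq M^{(q)}(X). \]
\end{theorem}

In \cite[Theorem 4.7]{BY20} this is proved under three further assumptions: $X$ is affine, $\omega_X$ is trivial, and $M_{-q}$ is a homotopy module. (The last one is automatic for $q\ge3$, and for $q=2$ in characteristic zero, by \cite[Theorem 5.19]{BY20}.) For other $X$ the equivalence is obtained there after Zariski localization. Since we need no localization, their application to Milnor-Witt motivic cohomology also improves.

\begin{corollary}[See Corollary \ref{cor:MW}]
Let $k$ be perfect of characteristic $\ne2$. For all $X\in\Sm_k$, $q\ge0$ and $i\in\Z$ we have
\[ H^{q+i}(X,\tilde\Z(q))\simeq h^i(C^*(X,\ul K^{MW}_q,q)). \]
\end{corollary}

\subsection*{Moving in the simplicial direction}
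As observed in \cite[proof of Proposition 4.14]{BY20}, the theorem follows formally once the simplicial groups $A^i_\bullet$ are known to be constant for $i>q$. Bachmann and Yakerson deduce this from a moving lemma for an arbitrary finite family of subvarieties of an affine variety, modelled on \cite{Lev06}. Its proof has three stages: translations in affine space (``easy moving''), general projections to affine space (``hard moving''), and descent to finite fields. The last two stages use transfers on the Rost-Schmid complex.

We only use the first stage. A class in $A^i_n$ with $i>q$ can be supported on a $q$-good set of codimension $>q$. Translate this set off to infinity in the factor $\Delta^n\simeq\A^n$. The spare codimension ensures that the set swept out is still $q$-good. When $X$ is a point the support escapes and the class is zero; this is easy moving \cite[Theorem 3.5]{BY20}. For general $X$ the support need not escape. Our observation is that it does so outside $D\times\Delta^n$, where $D\subset X$ has codimension $>q$. The class can therefore be supported on $D\times\Delta^n$, and by homotopy invariance it is pulled back from $X$. This is exactly the constancy we need. Over a finite field there may be no suitable straight line, so we translate along a polynomial curve which passes through the origin whenever its direction is bad.

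Most of the tools are old. Moving by translation goes back to Bloch \cite{Blo86}, and the dimension count in Lemma \ref{lemm:general} is a form of \cite[Lemma 3.3.2]{Lev06} and \cite[Proposition 3.6(1,2)]{BY20}. Lemma \ref{lemm:infinity} is Gabber's argument with the section at infinity; see \cite[Sections 4 and 5]{CTHK97}. Making equations monic by a substitution of high degree is Nagata's trick; for its use with translations see \cite{Kai15} and \cite[Section 3]{KP18}. The bound on $D$ is a variant of Suslin's lemma on ideals of leading coefficients \cite[Chapter III, \S3]{Lam06}. The only substantial result quoted in the proof of Theorem \ref{thm:intro} is that the Rost-Schmid complex computes cohomology, which is already needed to define $C^*(X,M,q)$.

We do not move supports relative to subvarieties of $X$. Thus we do not reprove the general moving lemma \cite[Theorem 3.12]{BY20}, or the variant of the comparison adapted to a closed subset of $X$ \cite[Proposition 4.14]{BY20}. For later work on moving lemmas of that kind and on functoriality, see \cite{Sch24,DFJ23}. The results of \cite[Sections 5 and 6]{BY20} on contractions and on full faithfulness are neither used nor treated here.

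\subsection*{Use of $\infty$-categories}
In Section \ref{sec:BLRS} we regard $\DAb$ as a stable $\infty$-category, in order to form geometric realizations and pushouts. A complex is viewed as a spectrum through the Eilenberg-MacLane functor, which preserves limits and colimits. The moving argument itself only involves cohomology groups.

\subsection*{Notation and conventions}
The field $k$ is perfect, with algebraic closure $\bar k$, and $\Sm_k$ consists of the smooth, separated $k$-schemes of finite type. Sheaves and cohomology are taken in the Nisnevich topology. We denote by $\HI(k)$ the category of sheaves of abelian groups $M$ on $\Sm_k$ such that $H^*(Y,M)\to H^*(Y\times\A^1,M)$ is bijective for all $Y\in\Sm_k$. Complexes are indexed cohomologically, with cohomology groups $h^i$. Closed subsets carry the reduced structure. The empty set has dimension $-\infty$, so a negative bound on the dimension of a set means that it is empty.

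\section{Cohomology with support}\label{sec:support}

Fix $M\in\HI(k)$. Given $f\colon Y'\to Y$ in $\Sm_k$ and closed subsets $Z\subset Y$, $Z'\subset Y'$ with $f^{-1}(Z)\subset Z'$, there is a pullback $f^*\colon H^*_Z(Y,M)\to H^*_{Z'}(Y',M)$, compatible with composition. For $f=\mathrm{id}$ this is extension of support.

\subsection{The Rost-Schmid complex}
For $Y\in\Sm_k$ the Rost-Schmid complex \cite[Chapter 5]{Mor12} has terms
\[ C^i(Y,M)=\bigoplus_{z\in Y^{(i)}}M_{-i}(z,\omega_{z/Y}), \]
where $Y^{(i)}$ is the set of points of codimension $i$. We will not need to know what the summands or the differentials are. For $Z\subset Y$ closed, the summands with $z\in Z$ form a subcomplex $C^*_Z(Y,M)$, the kernel of the surjection onto $C^*(Y\setminus Z,M)$.

\begin{theorem}[Morel {\cite[Lemma 5.42, Corollaries 5.43 and 5.44]{Mor12}}]\label{thm:morel}
The Rost-Schmid complex is an acyclic resolution of $M$ on the small Nisnevich site of $Y$. Hence $R\Gamma_Z(Y,M)\simeq C^*_Z(Y,M)$, compatibly with extension of support.
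\end{theorem}

\begin{corollary}\label{cor:support}
Every class in $H^i_Z(Y,M)$ comes from $H^i_{Z_1}(Y,M)$ for some closed $Z_1\subset Z$ of codimension $\ge i$ in $Y$. If $Z$ has codimension $>i$, then $H^i_Z(Y,M)=0$.
\end{corollary}
\begin{proof}
Represent the class by a cocycle in $C^i_Z(Y,M)$, and let $Z_1$ be the closure of the finitely many points at which it has a non-zero component. If $Z$ has codimension $>i$ there are no such points.
\end{proof}

\subsection{Homotopy invariance}
Let $S\subset Y$ be closed. Homotopy invariance for $Y$ and $Y\setminus S$, together with the five lemma, shows that pullback is an isomorphism
\begin{equation}\label{eq:htpy}
H^*_S(Y,M)\xrightarrow{\ \sim\ }H^*_{S\times\A^n}(Y\times\A^n,M).
\end{equation}

\begin{lemma}\label{lemm:infinity}
Let $Y\in\Sm_k$, let $T\subset Y\times\A^1$ be closed and finite over $Y$, and let $S\subset Y$ be a closed subset containing the image of $T$. Then pullback along the zero section $H^*_T(Y\times\A^1,M)\to H^*_S(Y,M)$ is zero.
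\end{lemma}
\begin{proof}
Being finite over $Y$, the set $T$ is closed in $Y\times\P^1$. By excision, any class in $H^*_T(Y\times\A^1,M)$ extends to a class $b\in H^*_T(Y\times\P^1,M)$. Consider the pullbacks
\[ i_0^*,\ i_\infty^*\colon H^*_T(Y\times\P^1,M)\to H^*_S(Y,M) \]
along the sections at $0$ and $\infty$. Both factor through $H^*_{S\times L}(Y\times L,M)$, where $L=\P^1\setminus\{1\}\simeq\A^1$, and on this group both are inverse to \eqref{eq:htpy}. Hence $i_0^*b=i_\infty^*b$. The latter vanishes because $T$ does not meet $Y\times\{\infty\}$.
\end{proof}

\section{Cohomology with $q$-good support}\label{sec:good}

Let $\Delta^n=\Spec k[y_0,\dots,y_n]/(\sum y_j-1)$. Its \emph{faces} are the non-empty subschemes obtained by setting some (possibly none) of the $y_j$ equal to zero. We identify $\Delta^n$ with $\A^n$ using the coordinates $y=(y_1,\dots,y_n)$.

\begin{definition}\label{def:good}
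Let $X\in\Sm_k$ and $q\ge0$. A closed subset $Z\subset X\times\Delta^n$ is \emph{$q$-good} if $Z\cap(X\times F)$ has codimension $\ge q$ in $X\times F$ for every face $F$. For $M\in\HI(k)$ we put
\[ A^i_n=\colim_{\substack{Z\subset X\times\Delta^n\\ Z\qgood}}H^i_Z(X\times\Delta^n,M). \]
\end{definition}

The $q$-good sets are stable under finite unions, passage to closed subsets, and preimages along the structure maps of $\Delta^\bullet$. Thus the colimit is filtered and $A^i_\bullet$ is a simplicial abelian group. This section is devoted to the following result.

\begin{theorem}\label{thm:constant}
For $i>q$ and $n\ge0$, the pullback $A^i_0\to A^i_n$ along $X\times\Delta^n\to X$ is an isomorphism. In other words, $A^i_\bullet$ is constant.
\end{theorem}

The components of $X$ can be treated separately, so for the rest of this section $X$ is connected of dimension $d$.

\subsection{General translations}
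For $Z\subset X\times\A^n$ closed and $v\in\bar k^n$, write $Z-v$ for the closed subset $\{(x,y)\mid(x,y+v)\in Z\}$ of $(X\times\A^n)_{\bar k}$.

\begin{lemma}\label{lemm:general}
Let $Z\subset X\times\A^n$ be $q$-good and of codimension $>q$. There is a non-zero $P\in k[y]$ such that the following hold for all $v\in\bar k^n$ with $P(v)\ne0$.
\begin{enumerate}
\item The set $Z-v$ is $(q+1)$-good.
\item The set $Z-sv$ is $q$-good for every $s\in\bar k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a face $F$ and put $m=\dim(X\times F)$. Consider the morphisms
\begin{align*}
\delta&\colon Z\times F\to\A^n, & ((x,z),y)&\mapsto z-y,\\
\delta'&\colon \Gm\times Z\times F\to\A^n, & (s,(x,z),y)&\mapsto s^{-1}(z-y).
\end{align*}
Their sources have dimensions $\le n+m-q-1$ and $\le n+m-q$, respectively. So over a dense open subset of $\A^n$ the fibers of $\delta$ have dimension $\le m-q-1$, and those of $\delta'$ have dimension $\le m-q$. Choose $P\ne0$ vanishing on the complement of this open subset, for each of the finitely many faces.

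Now $\delta^{-1}(v)\simeq(Z-v)\cap(X\times F)$, which gives (1). For $s\ne0$ the fiber $\delta'^{-1}(v)$ contains $\{s\}\times\delta^{-1}(sv)$, which gives (2). For $s=0$, (2) holds by assumption.
\end{proof}

\subsection{Easy moving over $X$}
Let $p\colon X\times\A^n\times\A^1\to X\times\A^n$ be the projection. The next proposition contains all the remaining geometry.

\begin{proposition}\label{prop:geom}
Let $Z\subset X\times\A^n$ be $q$-good and of codimension $>q$. There exist a morphism $\gamma\colon\A^1\to\A^n$ with $\gamma(0)=0$ and a closed subset $D\subset X$ of codimension $>q$ such that
\[ T=\{(x,y,t)\mid(x,y+\gamma(t))\in Z\}\subset X\times\A^n\times\A^1 \]
has the following properties.
\begin{enumerate}
\item The map $p\colon T\to X\times\A^n$ is finite over $(X\setminus D)\times\A^n$.
\item The set $Z'=p(T)\cup(D\times\A^n)$ is closed and $q$-good.
\end{enumerate}
\end{proposition}
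\begin{proof}
Let $P$ be as in Lemma \ref{lemm:general} and put $r=\max(d-q,0)$, so that $\dim Z<r+n$.

\emph{An equation for $Z$.} Cover $X$ by finitely many affine open subsets $U$, each embedded in some affine space. Consider the finitely many maps $u\colon U\to\A^r$ whose components are coordinates of these embeddings. For dimension reasons, none of the maps
\[ u\times\mathrm{id}\colon Z\cap(U\times\A^n)\to\A^r\times\A^n \]
has dense image. So there is a non-zero $f\in k[w,y]$, where $w=(w_1,\dots,w_r)$, which vanishes on all of their images. Replacing $f$ by $Pf$, we may assume that $P$ divides $f$. Let $N$ be the total degree of $f$ in $y$, and $f_N$ the part of $f$ which is homogeneous of degree $N$ in $y$.

\emph{The curve.} Since $k[t]$ is an infinite domain, we can choose $v(t)\in k[t]^n$ such that the polynomials $P(v(t))$ and $f_N(w,v(t))$ are non-zero. With a further variable $s$, expand
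\[ f(w,y+sv(t))=s^Nf_N(w,v(t))+\sum_{j<N}s^jg_j(w,y,t). \]
Choose $e\ge1$ larger than the degree in $t$ of every $g_j$, and put
\[ \lambda(t)=t^eP(v(t)),\qquad\gamma(t)=\lambda(t)v(t). \]
Then $\gamma(0)=0$. Substitute $s=\lambda(t)$ in the expansion. The first term has degree $\ge N\deg\lambda$ in $t$, and all the others have smaller degree. Since the first term does not involve $y$, we conclude that
\begin{equation}\label{eq:leading}
\text{the leading coefficient of $f(w,y+\gamma(t))$ with respect to $t$ is a non-zero element $c\in k[w]$.}
\end{equation}
Setting $y=0$ shows that $f(w,\gamma(t))\ne0$. Hence $P(\gamma(t))$ is not the zero polynomial.

\emph{Proof of (1).} Let $D_U\subset U$ be the common zero locus of the functions $c\circ u$, for all the maps $u\colon U\to\A^r$ above. On an irreducible subvariety of $U$ of dimension $\ge r$ some $r$ coordinates are algebraically independent, so such a subvariety cannot lie in $D_U$. Thus the union $D$ of the closures of the $D_U$ has dimension $<r$, and hence codimension $>q$. (If $r=0$ it is empty.) Every point of $X\setminus D$ lies in one of the open sets $\{c\circ u\ne0\}\subset U$. Over this open set $T$ satisfies the equation $f(u(x),y+\gamma(t))=0$, whose leading coefficient in $t$ is a unit by \eqref{eq:leading}. This proves (1).

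\emph{Proof of (2).} It follows from (1) that $Z'$ is closed. The fiber of $T\to\A^1$ over $t_0\in\bar k$ is $Z-\gamma(t_0)$. If $P(v(t_0))=0$, then $\gamma(t_0)=0$ and the fiber is $Z_{\bar k}$. Otherwise Lemma \ref{lemm:general}(2) applies. In both cases the fiber is $q$-good. Moreover $P(\gamma(t_0))\ne0$ for all but finitely many $t_0$, and for these the fiber is $(q+1)$-good by Lemma \ref{lemm:general}(1).

Now let $F$ be a face, $m=\dim(X\times F)$ and $T_F=T\cap(X\times F\times\A^1)$. We have shown that all fibers of $T_F\to\A^1$ have dimension $\le m-q$, and all but finitely many have dimension $\le m-q-1$. Therefore $\dim T_F\le m-q$, and so
\[ Z'\cap(X\times F)=p(T_F)\cup(D\times F) \]
has dimension $\le m-q$.
\end{proof}

\begin{remark}
If $k$ is infinite we may take $v$ constant and $e=1$, so that $\gamma$ is linear. Lines do not suffice in general. For $X=\Spec\mathbb F_2$, $q=1$ and $Z=\{(1,1)\}\subset\A^2$, every rational line through $Z$ contains a vertex.
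\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Restriction to a vertex is a left inverse of $A^i_0\to A^i_n$, so only surjectivity needs proof. By Corollary \ref{cor:support}, an element of $A^i_n$ is represented by some $a\in H^i_Z(X\times\A^n,M)$, where $Z$ is $q$-good and of codimension $\ge i>q$. Take $\gamma$, $D$, $T$ and $Z'$ as in Proposition \ref{prop:geom}. Since $\gamma(0)=0$ we have $Z\subset Z'$. Since $Z'$ is $q$-good, the image $a'\in H^i_{Z'}(X\times\A^n,M)$ of $a$ represents the same element of $A^i_n$.

Put $Y=(X\setminus D)\times\A^n$ and define
\[ h\colon Y\times\A^1\to X\times\A^n,\qquad(x,y,t)\mapsto(x,y+\gamma(t)). \]
The class $h^*a$ has support in $T\cap(Y\times\A^1)$, which is finite over $Y$ with image $Z'\cap Y$. Its pullback along the zero section is $a'|_Y$. Hence $a'|_Y=0$, by Lemma \ref{lemm:infinity}. The exact sequence
\[ H^i_{D\times\A^n}(X\times\A^n,M)\to H^i_{Z'}(X\times\A^n,M)\to H^i_{Z'\cap Y}(Y,M) \]
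and the isomorphism \eqref{eq:htpy} now show that $a'$ is the pullback of a class in $H^i_D(X,M)$. As $D\subset X\times\Delta^0$ is $q$-good, this class defines the required element of $A^i_0$.
\end{proof}

\section{The Bloch-Levine-Rost-Schmid complex}\label{sec:BLRS}

Let $M\in\HI(k)$, $X\in\Sm_k$ and $q\ge0$. The \emph{homotopy coniveau tower} \cite[Section 2.1]{Lev08} is given by $M^{(q)}(X)=|K_\bullet|$, where $K_\bullet$ is the simplicial object of $\DAb$ with
\[ K_n=\colim_{\substack{Z\subset X\times\Delta^n\\ Z\qgood}}R\Gamma_Z(X\times\Delta^n,M). \]
Thus $h^i(K_n)=A^i_n$. For $n=0$ the colimit runs over all closed subsets of codimension $\ge q$. Hence Theorem \ref{thm:morel} identifies $K_0$ with the subcomplex $C^{\ge q}(X,M)\subset C^*(X,M)$ of terms of degree $\ge q$, and $A^q_0$ with the group of cocycles in $C^q(X,M)$.

\begin{definition}[{\cite[Definition 4.1]{BY20}}]\label{def:BLRS}
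The \emph{Bloch-Levine-Rost-Schmid complex} $C^*(X,M,q)$ is
\[ \dots\to A^q_2\to A^q_1\to C^q(X,M)\to C^{q+1}(X,M)\to\cdots, \]
with $A^q_n$ in degree $q-n$. The differential on $A^q_n$ is the alternating sum of the face maps, followed for $n=1$ by the inclusion $A^q_0\subset C^q(X,M)$. The other differentials are those of $C^*(X,M)$.
\end{definition}

\subsection{Comparison with the homotopy coniveau tower}

\begin{theorem}\label{thm:comparison}
Let $k$ be a perfect field, $M\in\HI(k)$, $X\in\Sm_k$ and $q\ge0$. There is a canonical equivalence
\[ C^*(X,M,q)\xrightarrow{\ \sim\ }M^{(q)}(X) \]
in $\DAb$, and hence of spectra.
\end{theorem}
\begin{proof}
Truncating degreewise gives a cofiber sequence of simplicial objects $\tau^{\le q}K_\bullet\to K_\bullet\to\tau^{>q}K_\bullet$, and a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
\tau^{\le q}K_0 @>>> |\tau^{\le q}K_\bullet|\\
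@VVV @VVV\\
K_0 @>>> |K_\bullet|.
\end{CD}
\end{equation}
The induced map on vertical cofibers is $\tau^{>q}K_0\to|\tau^{>q}K_\bullet|$. By Theorem \ref{thm:constant}, the map from the constant simplicial object on $\tau^{>q}K_0$ to $\tau^{>q}K_\bullet$ is a degreewise equivalence. So the map on cofibers is an equivalence, and \eqref{eq:square} is a pushout square.

It remains to compute this pushout. By Corollary \ref{cor:support} we have $A^i_n=0$ for $i<q$, so $\tau^{\le q}K_\bullet$ is the simplicial abelian group $A^q_\bullet$ placed in degree $q$. Its realization is the complex
\[ B=(\dots\to A^q_2\to A^q_1\to A^q_0) \]
of alternating sums of face maps, ending in degree $q$. The top map of \eqref{eq:square} is the inclusion $A^q_0[-q]\to B$ of the last term. The left hand map is the inclusion of cocycles $A^q_0[-q]\to C^{\ge q}(X,M)$. These maps are injective, so their pushout in $\DAb$ is their pushout as complexes. By Definition \ref{def:BLRS}, this is $C^*(X,M,q)$.
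\end{proof}

\begin{remark}
The square \eqref{eq:square} involves none of the choices made in Section \ref{sec:good}. The resulting map is the one constructed in \cite[proof of Proposition 4.14]{BY20}. Indeed, our pushout is the realization of the semi-simplicial object used there, which has $K_0$ in degree zero and $\tau^{\le q}K_n$ in degrees $n>0$.
\end{remark}

\subsection{Milnor-Witt motivic cohomology}
Bachmann and Yakerson define higher Chow-Witt groups as the Zariski hypercohomology of $C^*(-,\ul K^{MW}_q,q)$, and identify them with Milnor-Witt motivic cohomology \cite[Corollary 4.10]{BY20}. Their deduction, applied to Theorem \ref{thm:comparison}, shows that ordinary cohomology suffices.

\begin{corollary}\label{cor:MW}
Let $k$ be perfect of characteristic $\ne2$. For $X\in\Sm_k$, $q\ge0$ and $i\in\Z$ there is a canonical isomorphism
\[ H^{q+i}(X,\tilde\Z(q))\simeq h^i(C^*(X,\ul K^{MW}_q,q)). \]
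\end{corollary}
\begin{proof}
For $E\in\SH(k)$, write $f_qE$ for its $q$-effective cover and $\omega^\infty E$ for its underlying $S^1$-spectrum. By \cite[Theorem 5.2]{BF18}, the spectrum $f_0\ul K^{MW}$ represents Milnor-Witt motivic cohomology. So the left hand side is $\pi_{-i}(\omega^\infty f_qE)(X)$ for $E=\ul K^{MW}\wedge\Gm^{\wedge q}$. By \cite[Theorems 7.1.1 and 9.0.3]{Lev08} we have $(\omega^\infty f_qE)(X)\simeq(\omega^\infty E)^{(q)}(X)$. Since $\omega^\infty E\simeq\ul K^{MW}_q$, Theorem \ref{thm:comparison} finishes the proof.
\end{proof}

\end{document}
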